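# Brownian motion in time-dependent potentials with a logarithmic tail: Exact long-time laws for first passage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time survival probability $S(t)$ of a Brownian particle with diffusion constant $D$ in the potential $g(t)\log x+V(x,t)$. Here $V$ is a general short-range time-dependent potential, and there is an absorbing wall at $x=a\ge0$. For $V=0$, Ryabov, Berestneva and Holubec obtained from an Ansatz the formula $S(t)\sim A\exp[-\int^t(D+g)\,ds/2Ds]$. We prove that, for $g$ above and away from the critical value $-D$, this formula holds for all such $V$ and $a$ if $\int^\infty g(t)\,dt/t^2$ converges. If the integral diverges, the formula misses an unbounded factor, which we find together with its constant. For $a>0$ and $g$ of bounded variation we prove a single formula valid across the whole phase diagram. It gives new exponents in the marginal regime and a necessary and sufficient condition for escape.

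## I. Introduction

Potentials with a logarithmic tail describe ions near a charged polymer and entropic barriers in narrow channels. In such systems the logarithm is accurate only at large distances. The target has a finite size, other forces act near it, and these forces may depend on time.

Ryabov, Berestneva and Holubec [1] studied the potential $g(t)\log x$ with absorption at the origin. They assumed that the position $\mathbf X(t)$ of a particle not yet absorbed becomes Rayleigh distributed,

$$
\mathrm{Prob}\{\mathbf X^2(t)>4Dty\mid \mathbf T>t\}\to e^{-y},\qquad y>0, \tag{1}
$$

where $\mathbf T$ is the absorption time. Inserting this form into the Fokker–Planck equation, they found for $S(t)=\mathrm{Prob}\{\mathbf T>t\}$

$$
S(t)\sim A\exp\Big(-\int_1^t\frac{\nu(s)}{s}\,ds\Big),\qquad \nu(t)=\frac{D+g(t)}{2D}. \tag{2}
$$

They argued that moving the wall to $a>0$ changes only $A$. They left open a rigorous justification and the extension to localized barriers and inverse-power potentials, for which the Ansatz does not close.

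For static forces much is known. There are sharp hitting-time asymptotics for the Bessel process [2–4]. There are also tail and conditional limit theorems for time-homogeneous processes whose drift is only asymptotically proportional to $1/x$ [5–7]. For time-dependent $g$ and a pure logarithm, $\mathbf X^2$ is a nonstationary Feller process. It has been treated with a zero-flux origin by Masoliver [8] and with an absorbing origin by Giorno and Nobile [9]. That solvable structure is lost when a general potential is added or the wall is displaced.

In this paper we treat the general problem and obtain three results.

1. Away from $g=-D$, Eqs. (1) and (2) hold for every short-range perturbation and every wall position, provided that $\int^\infty g\,dt/t^2<\infty$ (Theorem 1). The strength $g$ need not converge, be bounded or vary slowly. The perturbation need not be small.
2. This condition is sharp. When it fails, Eq. (1) survives but Eq. (2) is false, even in the model of Ref. [1]. It is replaced by Eq. (14), which has no undetermined constant (Theorem 2).
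3. For $a>0$ and $g$ of bounded variation, the law valid in the whole phase diagram is Eq. (2) with $\nu$ replaced by $\nu/[1-(a^2/4Dt)^{\nu}]$ (Theorem 3).

Section II defines the model and Sec. III recalls the static case. Section IV contains Theorems 1 and 2, and Sec. V gives the moments. Section VI contains Theorem 3. The Appendix proves the comparison estimate used in Sec. IV.

## II. Definition of the Model

The particle starts at $x_0>a\ge0$ and obeys

$$
d\mathbf X=-U_x(\mathbf X,t)\,dt+\sqrt{2D}\,d\mathbf W,\qquad U(x,t)=[g(t)+h(t)]\log x+V(x,t), \tag{3}
$$

until the time $\mathbf T$ at which it first reaches $a$. We assume the following throughout.

* The functions $g$ and $h$ are continuous for $t\ge0$ and smooth for $t>0$. The potential $V$ is smooth for $x\ge a$, $t\ge0$.
* $V$ is *short-range*. This means that $V(\infty,t)=0$ and $|V_x(x,t)|\le v(x)/(1+x)$, where $v$ is continuous and nonincreasing on $[0,\infty)$ and $\int_0^\infty v(x)\,dx/(1+x)<\infty$.
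* Either $h=0$, or $a>0$ and the functions $g$, $h$ and $\int_0^th\,ds$ are bounded.

Localized barriers with bounded force are short-range. For $a>0$, so are all inverse powers of $x$ with a bounded time-dependent amplitude. The term $h$ represents oscillatory driving, such as $B\sin\omega t$ with any $B$. The model of Ref. [1], with $a=0$ and $V=h=0$, will be called *bare*.

Put $\alpha=a^2/4D$ and $z_0=x_0^2/4D$. The process $\tilde{\mathbf Z}=\mathbf X^2/4D$ satisfies

$$
d\tilde{\mathbf Z}=\Big[1-\nu-\frac{h+\mathbf XV_x}{2D}\Big]dt+\sqrt{2\tilde{\mathbf Z}}\,d\mathbf W .
$$

We remove $h$ by setting $\mathbf Z=\tilde{\mathbf Z}+m(t)\chi(\tilde{\mathbf Z}/R)$, where $m=\int_0^th\,ds/2D$. Here $\chi$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$, and $R>\alpha$ is a large constant. This map is increasing and leaves the wall and the starting point in place. It shifts $\tilde{\mathbf Z}$ by a bounded amount, which does not affect Eq. (1).

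By Itô's formula the generator of $\mathbf Z$ has the form

$$
L=\partial_z\,\mathcal D(z,t)\,\partial_z-[\nu(t)+\epsilon(z,t)]\,\partial_z . \tag{4}
$$

If $h=0$, then $\mathcal D=z$ and $\epsilon=xV_x/2D$. If $h\neq0$, then $\mathcal D=z-m$ and $\epsilon=xV_x/2D$ for $\tilde{\mathbf Z}>2R$, and the coefficients are bounded in the remaining region. Hence, uniformly in $t$,

$$
\tfrac12\le\frac{\mathcal D}{z}\le2,\qquad |\mathcal D-z|\le C,\qquad |\mathcal D'-1|+|\epsilon|\le\phi(z),\qquad \int_1^\infty\phi(z)\frac{dz}{z}<\infty, \tag{5}
$$

with $\phi$ positive, continuous and nonincreasing on $[0,\infty)$. Primes on functions of $z$ denote $z$-derivatives, $C$ denotes positive constants, and $\asymp$ means equality up to two-sided constant factors.

We work with the tail

$$
P(z,t)=\mathrm{Prob}\{\mathbf Z(t)>z,\ \mathbf T>t\},\qquad S(t)=P(\alpha,t).
$$

For $a>0$, integrating the Fokker–Planck equation gives

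$$
\partial_tP=\mathcal DP''+(\nu+\epsilon)P',\qquad P'(\alpha,t)=0 . \tag{6}
$$

This exchange of an absorbing for a reflecting wall is the analytic form of Siegmund's duality [10].

## III. Static phase diagram ($g=\text{const.}$)

Let $V=h=0$ and let $g$ be constant. In the bare model, $S(t)\sim(z_0/t)^\nu/\Gamma(1+\nu)$ for $\nu>0$, and $S\equiv1$ for $\nu\le0$ [2]. For $a>0$ one has [3, 4]

$$
S(t)\sim\frac{z_0^\nu-\alpha^\nu}{\Gamma(1+\nu)\,t^{\nu}}\quad(\nu>0),\qquad
S(t)\sim\frac{\log(z_0/\alpha)}{\log t}\quad(\nu=0),\qquad
S(t)\to1-\Big(\frac{z_0}{\alpha}\Big)^{\nu}\quad(\nu<0).
$$

Thus $\nu=0$, that is $g=-D$, is the phase boundary. Chiba [4] has resolved the crossover in which a constant $\nu$ tends to zero with $\nu\log t$ fixed. These facts serve for comparison and are not used in the proofs.

## IV. Dynamic phase diagram [$g=g(t)$]

In this section we assume that

$$
\liminf_{t\to\infty}g(t)>-D,\qquad\text{or else the model is bare and }g(t)\ge-D\text{ for all }t. \tag{7}
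$$

In the first case we fix $\nu_*>0$ and $t_*$ such that $\nu(t)\ge\nu_*$ for $t\ge t_*$. In the second case we put $t_*=0$. The long-time behavior is decided by

$$
I(t)=\int_1^t\frac{\nu(s)}{s^2}\,ds .
$$

### A. Stability of the Rayleigh solutions

For $\mathcal D=z$ and $\epsilon=0$, the function $\exp[-z/(c+t)-\int_0^t\nu\,ds/(c+s)]$ solves the differential equation in (6). It is the Ansatz of Ref. [1] with the time origin shifted by $c$. We use $1/c$ as a Laplace variable conjugate to the *initial* position.

For $0\le t_1\le t$ and $\zeta\ge\alpha$, let $u_{\zeta,t}(z)$ be the probability that a particle started from $z$ at time $t_1$ survives until $t$ and has $\mathbf Z(t)>\zeta$. Put $u_{\zeta,t}(z)=0$ for $z\le\alpha$. Paths can be coupled so that they stay ordered, so this function is nondecreasing. The Markov property gives, for $t_1>0$,

$$
P(\zeta,t)=\int P(z,t_1)\,du_{\zeta,t}(z). \tag{8}
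$$

We write $\hat u(\lambda)=\int e^{-\lambda z}du(z)=\lambda\int_0^\infty e^{-\lambda z}u(z)\,dz$.

**Lemma 1.** *There are $c_0>0$ and a nonincreasing function $\delta(c)$, tending to $0$ as $c\to\infty$, such that for all $c\ge c_0$ and all $t_1,t,\zeta$,*

$$
\Big|\log\hat u_{\zeta,t}(1/c)+\frac{\zeta}{c+t-t_1}+\int_{t_1}^t\frac{\nu(s)\,ds}{c+s-t_1}\Big|\le\delta(c). \tag{9}
$$

*In the bare model with $g\ge-D$, the left-hand side vanishes for every $c>0$.*

The proof is in the Appendix. The essential point is that the error does not accumulate with $t$, however large or irregular $\nu$ is.

To pass from Laplace transforms to a fixed starting point, we use the path-exchange argument of Karlin and McGregor [11].

**Lemma 2.** *For $t'\ge t$, the ratio $F(z)=u_{\zeta,t'}(z)/u_{\alpha,t}(z)$ is nondecreasing in $z>\alpha$.*

*Proof.* Let $\mathcal A=\{\mathbf T>t',\ \mathbf Z(t')>\zeta\}$ and $\mathcal B=\{\mathbf T>t\}\setminus\mathcal A$. Run independent particles from $z<z'$. If the lower one realizes $\mathcal A$ and the upper one realizes $\mathcal B$, they meet before $t'$ while both are alive. Exchanging the paths after their first meeting preserves the joint law and exchanges the two events. Hence

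$$
\mathrm{Prob}_z(\mathcal A)\,\mathrm{Prob}_{z'}(\mathcal B)\le\mathrm{Prob}_z(\mathcal B)\,\mathrm{Prob}_{z'}(\mathcal A),
$$

which is the claim. ∎

Take $t_1=0$, so that $F(z_0)=P(\zeta,t')/S(t)$. Lemma 2 and the monotonicity of $u_{\alpha,t}$ give

$$
\hat u_{\zeta,t'}(\lambda)\ge F(z_0)\,\lambda\!\int_{z_0}^\infty\! e^{-\lambda z}u_{\alpha,t}(z)\,dz\ge F(z_0)\,e^{-\lambda z_0}\,\hat u_{\alpha,t}(\lambda).
$$

By Lemma 1, for $t'\ge t$ and $c\ge c_0$,

$$
\frac{P(\zeta,t')}{S(t)}\le\exp\Big[\frac{z_0+\alpha}{c}+2\delta(c)-\frac{\zeta}{c+t'}-\int_t^{t'}\frac{\nu(s)\,ds}{c+s}\Big]. \tag{10}
$$

### B. Moderate strength

**Theorem 1.** *Assume (7) and $I(\infty)<\infty$. Then Eq. (2) holds with a constant $0<A<\infty$, and the Rayleigh law (1) holds.*

*Proof.* Put $\Sigma(t)=\exp[-\int_0^t\nu\,ds/(c_0+s)]$. Since $\int_1^\infty|\nu|\,ds/s^2<\infty$, changing the shift $c_0$ or the lower limit multiplies $\Sigma$ by a factor with a finite positive limit. For Eq. (2) it therefore suffices to study $S/\Sigma$.

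*The limit exists.* Equation (10) with $\zeta=\alpha$ gives

$$
\frac{S(t')}{\Sigma(t')}\le\frac{S(t)}{\Sigma(t)}\exp\Big[\frac{z_0+\alpha}{c}+2\delta(c)+c\int_t^\infty\frac{|\nu|}{s^2}\,ds\Big].
$$

Thus $S/\Sigma$ is bounded. Let $t'\to\infty$, then $t\to\infty$, then $c\to\infty$. This shows that its upper limit does not exceed its lower limit.

*The limit is positive.* Take $t_1=1$, $u=u_{\alpha,t}$ and $\lambda=1/c_0$. For any $K$,

$$
\hat u(\lambda)\le u(K)+e^{-\lambda K/2}\,\hat u(\lambda/2).
$$

Both transforms are $\asymp\Sigma(t)$ by Lemma 1. A large fixed $K$ therefore gives $u(K)\ge\Sigma(t)/C$ for all $t\ge1$. Finally $S(t)\ge P(K,1)\,u(K)$, and $P(K,1)>0$. This proves Eq. (2).

*The Rayleigh law.* Equation (10) with $t'=t$ and $c\to\infty$ gives $\limsup P(yt,t)/S(t)\le e^{-y}$. For the lower bound, consider first the case $\liminf g>-D$. Fix $c\ge c_0$ and $t_1>\max(c,t_*)$, and put

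$$
\lambda_1=\frac1{c_0+t_1},\qquad\lambda_3=\frac1c,\qquad\lambda_2=\frac{\lambda_1+\lambda_3}2,\qquad\Delta=\lambda_3-\lambda_2 .
$$

Let $u=u_{\alpha,t}$ and $F=u_{yt,t}/u$. The constants $C$ below do not depend on $c$, $t_1$ or $t$.

Equation (10) with initial time $0$ gives $P(z,t_1)\le C\,\Sigma(t_1)e^{-\lambda_1z}$. The particles with $\mathbf Z(t_1)<K$ therefore contribute to $S(t)$ at most

$$
\int_{z\le K}P(z,t_1)\,du(z)\le C\,\Sigma(t_1)\,e^{\Delta K}\hat u(\lambda_2).
$$

Also $S(t)\ge\Sigma(t_1)\hat u(\lambda_1)/C$, by Eq. (2) and Lemma 1. Since $F$ is nondecreasing and at most $1$,

$$
\frac{P(yt,t)}{S(t)}\ge F(K)-Ce^{\Delta K}\frac{\hat u(\lambda_2)}{\hat u(\lambda_1)} . \tag{11}
$$

Splitting the integral $\lambda_3\int e^{-\lambda_3z}Fu\,dz$ at $K$ and using $\lambda_3\le2\lambda_2$ gives

$$
\frac{\hat u_{yt,t}(\lambda_3)}{\hat u(\lambda_3)}\le F(K)+2e^{-\Delta K}\frac{\hat u(\lambda_2)}{\hat u(\lambda_3)} . \tag{12}
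$$

Choose $K>\alpha$ by $e^{2\Delta K}=\hat u(\lambda_1)/\hat u(\lambda_3)$. Both error terms are then constant multiples of $\hat u(\lambda_2)/\sqrt{\hat u(\lambda_1)\hat u(\lambda_3)}$.

We estimate this ratio by Lemma 1. The kernel $\lambda/[1+\lambda(s-t_1)]$ in Eq. (9) is concave in $\lambda$, so replacing $\nu$ by $\nu_*$ gives an upper bound. Integrating over $s$,

$$
\limsup_{t\to\infty}\frac{\hat u(\lambda_2)}{\sqrt{\hat u(\lambda_1)\hat u(\lambda_3)}}\le C\Big(\frac{\sqrt{\lambda_1\lambda_3}}{\lambda_2}\Big)^{\nu_*}\le C\Big(\frac c{t_1}\Big)^{\nu_*/2}. \tag{13}
$$

Equations (9) and (11)–(13) yield

$$
\liminf_{t\to\infty}\frac{P(yt,t)}{S(t)}\ge e^{-y-2\delta(c)}-C(c/t_1)^{\nu_*/2}.
$$

Letting $t_1\to\infty$ and then $c\to\infty$ proves Eq. (1).

In the bare case of (7), take $t_1=0$ and define $u$ and $F$ as before. The exact form of Lemma 1 gives

$$
\int_0^\infty e^{-2z/c_0}\,\frac{u(z)}{\Sigma(t)}\,[e^{-y}-F(z)]\,dz\to0 .
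$$

The weight $u(z)/\Sigma(t)$ has a positive limit, and it is at most $e^{z/c_0}$ by Eq. (10). We already know that $\limsup F(z)\le e^{-y}$ for every $z$. If $F(z_0)$ stayed below $e^{-y}$ by a fixed amount along a sequence of times, so would $F(z)$ for all $z<z_0$. This would contradict Fatou's lemma. ∎

### C. Rapidly growing strength

**Theorem 2.** *Assume (7) and $I(\infty)=\infty$. Assume also that $g\in C^1[0,\infty)$, and that $V_t$ and $V_{xx}$ tend to $0$ as $x\to\infty$, uniformly on bounded time intervals. Then the Rayleigh law (1) holds and, with $\nu_0=\nu(0)$,*

$$
S(t)\sim\frac{e^{V(x_0,0)/2D}}{2\sqrt\pi\,[z_0I(t)]^{1/4}}\Big(\frac{z_0}{t^2I(t)}\Big)^{\nu_0/2}\exp\Big[2\sqrt{z_0I(t)}-\int_0^t\frac{\nu(s)-\nu_0}{s}\,ds\Big]. \tag{14}
$$

*In particular, Eq. (2) holds for no finite $A$.*

*Proof.* Here $g$ is unbounded, so $h=0$. Fix $t_1\ge\max(1,t_*,2c_0)$. Constants may depend on $t_1$. We first find the far tail at time $t_1$ and then insert it into Eq. (8).

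*The far tail.* Let $a>0$. By Girsanov's theorem and Itô's formula [12], the density of $\mathbf X(t_1)$ on $\{\mathbf T>t_1\}$ is the free Gaussian density multiplied by

$$
e^{-[U(x,t_1)-U(x_0,0)]/2D}\;
\mathrm E\Big[\exp\int_0^{t_1}\Big(\frac{U_t}{2D}+\frac{U_{xx}}2-\frac{U_x^2}{4D}\Big)ds\,;\ \min\mathbf X>a\Big].
$$

The expectation is over the Brownian bridge from $x_0$ to $x$.

Write $x=x_0(1+t_1/\theta)$ and let $\theta\to0$. The bridge is $\bar x(s)+\mathbf B(s)$, where $\bar x(s)=x_0(1+s/\theta)$ and the law of $\mathbf B$ does not depend on $\theta$. Almost surely it stays above $a$ for all small $\theta$.

The terms $V_t$, $U_{xx}$ and $U_x^2$ are bounded and tend to zero for each $s>0$. In the remaining term $\dot g\log\mathbf X$, we have $\log(\mathbf X/\bar x)\to0$ for $s>0$. On surviving paths $|\log(\mathbf X/\bar x)|\le\log(1+\max|\mathbf B|/a)$. By dominated convergence and integration by parts, the multiplier is asymptotic to

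$$
\exp\Big[\frac{V(x_0,0)}{2D}-\int_0^{t_1}\frac{g(s)\,ds}{2D(s+\theta)}\Big]
=\sqrt{\frac{x}{x_0}}\,\exp\Big[\frac{V(x_0,0)}{2D}-\int_0^{t_1}\frac{\nu(s)\,ds}{s+\theta}\Big].
$$

Since $g\in C^1$, this is asymptotic to a constant times a power of $x$. Passing from the density to the tail therefore gives a factor $2Dt_1/x$. Define

$$
Q(z)=P(z,t_1)\,e^{(\sqrt z-\sqrt{z_0})^2/t_1},\qquad z_\theta=z_0(1+t_1/\theta)^2 .
$$

Then $Q$ is locally bounded and asymptotic to a constant times a power of $z$, and

$$
Q(z_\theta)\sim\sqrt{\frac{\theta}{4\pi z_0}}\,\exp\Big[\frac{V(x_0,0)}{2D}-\int_0^{t_1}\frac{\nu(s)\,ds}{s+\theta}\Big]. \tag{15}
$$

For $a=0$, apply this result with a wall at $x_0/2$. Up to time $t_1$ the drift is at most $C/x$. After touching $x_0/2$, the particle is thus dominated by the modulus of a Brownian motion in a sufficiently high dimension $n$. Such paths add at most $Cx^ne^{-(x-x_0/2)^2/4Dt_1}$ to the tail, which is negligible. So the same statements about $Q$ hold for $a=0$.

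*Concentration.* Now set

$$
\theta=\sqrt{z_0/I(t)},\qquad\lambda=\frac1{t_1+\theta},\qquad u=u_{\zeta,t},\qquad\zeta=\max(\alpha,yt),
$$

with $y\ge0$ fixed. Let $G(\mu)=\int_{t_1}^t\nu(s)\,\mu\,ds/[1+\mu(s-t_1)]$ be the integral in Eq. (9). Then

$$
G'(\lambda)=(t_1+\theta)^2\int_{t_1}^t\frac{\nu\,ds}{(s+\theta)^2}=z_\theta+O(1/\theta).
$$

Moreover $|G''|\le CI(t)=O(\theta^{-2})$ on $[\lambda/2,2\lambda]$.

Consider the probability measure $d\varpi=e^{-\lambda z}du/\hat u(\lambda)$ and the variable $\xi=\theta(z-z_\theta)$. Lemma 1 and Taylor's formula give

$$
\int e^{\pm\xi}\,d\varpi=e^{\mp\theta z_\theta}\,\frac{\hat u(\lambda\mp\theta)}{\hat u(\lambda)}\le C . \tag{16}
$$

Completing the square,

$$
\frac{(\sqrt z-\sqrt{z_0})^2}{t_1}=\lambda z-\frac{z_0}\theta+\frac{\lambda\theta}{t_1}(\sqrt z-\sqrt{z_\theta})^2 .
$$

Equation (8) therefore becomes

$$
P(\zeta,t)=Q(z_\theta)\,e^{z_0/\theta}\,\hat u(\lambda)\int\frac{Q(z)}{Q(z_\theta)}\,e^{-\lambda\theta(\sqrt z-\sqrt{z_\theta})^2/t_1}\,d\varpi . \tag{17}
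$$

For $|\xi|\le\theta^{-1/4}$ we have $z/z_\theta\to1$ and $\theta(\sqrt z-\sqrt{z_\theta})^2=O(\theta\xi^2)\to0$. The integrand thus tends uniformly to $1$ there. Elsewhere it is bounded by a fixed power of $|\xi|$. By Eq. (16), the integral tends to $1$.

*Evaluation.* Insert Eqs. (9) and (15) into Eq. (17). Up to a factor whose limit points lie between $e^{-\delta(t_1)}$ and $e^{\delta(t_1)}$, the tail $P(\zeta,t)$ equals

$$
e^{-y}\sqrt{\frac{\theta}{4\pi z_0}}\,\exp\Big[\frac{V(x_0,0)}{2D}+\frac{z_0}\theta-\int_0^t\frac{\nu\,ds}{s+\theta}\Big].
$$

This expression does not contain $t_1$, which may be taken arbitrarily large. It is therefore asymptotically exact, and its dependence on $y$ proves Eq. (1).

Since $I(\infty)=\infty$, we have $\theta^2\int_1^t\nu\,ds/s^3\to0$. Consequently

$$
\int_0^t\frac{\nu\,ds}{s+\theta}=\nu_0\log\frac t\theta+\int_0^t\frac{\nu-\nu_0}{s}\,ds-\theta I(t)+o(1).
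$$

With $z_0/\theta+\theta I=2\sqrt{z_0I}$ and $y=0$, we obtain Eq. (14). ∎

### D. Dynamic regimes

Under (7), Theorem 1 establishes the regular and marginal regimes of Ref. [1] and shows that they persist under short-range perturbations. The regime of enhanced absorption, however, splits in two.

Take $g=g_0+Bt^b$ with $B,b>0$. For $b<1$, Theorem 1 confirms the prediction $S\sim At^{-\nu_0}e^{-Bt^b/2Db}$. For $b\ge1$, Theorem 2 gives instead

$$
S(t)\sim A\,t^{-\nu_0}(\log t)^{-(2\nu_0+1)/4}\exp\Big[-\frac{Bt}{2D}+\frac{x_0}{D}\sqrt{\frac{B\log t}{2}}\Big],\qquad b=1,
$$

$$
S(t)\sim A\,t^{-\nu_0-(b-1)(2\nu_0+1)/4}\exp\Big[-\frac{Bt^b}{2Db}+\frac{x_0}{D}\sqrt{\frac{B\,t^{b-1}}{2(b-1)}}\Big],\qquad b>1,
$$

with $A$ determined by Eq. (14).

The initial position now enters the time dependence. The proof shows why: the survivors are particles that ran very far from the wall at early times. For the same reason Eq. (14) does not depend on $a$, and depends on $V$ only through $V(x_0,0)$.

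Reference [1] reports agreement of Eq. (2) with a simulation at $b=3/2$, $x_0=0.1$ and $B=D=1$. There the new term in the exponent is $0.1\,t^{1/4}$. It stays below $0.2$ until the leading exponential has dropped below $10^{-9}$, so that simulation could not be expected to reveal it.

## V. Moments of the particle PDF

We write $\langle\cdot\rangle$ for the mean in which absorbed particles contribute zero. Equation (10) with $t'=t$ gives $P(\zeta,t)/S(t)\le Ce^{-\zeta/(c_0+t)}$. All positive powers of $\mathbf X^2/t$ are therefore uniformly integrable under the conditional law. In the setting of Theorem 1 or 2, Eq. (1) then yields

$$
\langle\mathbf X^n(t)\rangle\sim S(t)\,\Gamma(1+n/2)\,(4Dt)^{n/2},\qquad n>0, \tag{18}
$$

with $S(t)$ given by Eq. (2) or Eq. (14), respectively.

## VI. Regularized potential near the phase boundary

For $a>0$ we now drop assumption (7). Define

$$
\kappa(t)=\frac{\nu(t)}{1-(\alpha/t)^{\nu(t)}},\qquad t>\alpha,
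$$

with $\kappa=1/\log(t/\alpha)$ when $\nu=0$.

**Theorem 3.** *Let $a>0$ and $\int_1^\infty|\dot g|\,dt<\infty$. Then, for some $0<A<\infty$,*

$$
S(t)\sim A\exp\Big(-\int_{2\alpha}^t\frac{\kappa(s)}{s}\,ds\Big). \tag{19}
$$

*In particular, the particle escapes with positive probability if and only if $\int^\infty\kappa\,dt/t<\infty$. If $g(\infty)\ge-D$, Eqs. (1) and (18) also hold.*

*Proof.* Rescale $z$ and $t$ so that $\alpha=1$, and put $\ell=\log z$ and $\tau=\log t$. Since $\nu$ is bounded, Eqs. (4) and (5) give

$$
L=\frac{\mathcal D}{z^2}\big[\partial_\ell^2-(\nu+\tilde\epsilon)\partial_\ell\big],\qquad|\tilde\epsilon|\le\psi(\ell):=C[\phi(e^\ell)+e^{-\ell}] .
$$

The function $\psi$ is nonincreasing and integrable on $[0,\infty)$. We use perturbed scale functions as Lyapunov functions, as is customary for static drifts [6, 13]. Let

$$
\Psi(\ell)=\int_\ell^\infty\psi\,dr,\qquad H_\pm(\ell,n)=\int_0^\ell e^{nr\pm\Psi(r)}dr .
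$$

These functions vanish at the wall and satisfy

$$
LH_\pm=\frac{\mathcal D}{z^2}\,(n-\nu\mp\psi-\tilde\epsilon)\,\partial_\ell H_\pm . \tag{20}
$$

If $\nu(\infty)>0$, then $\kappa-\nu$ decays at least as a power of $t$, and the result follows from Theorem 1 and Sec. V.

If $\nu(\infty)<0$, choose $\nu(\infty)<n<0$. By Eq. (20), $H_-(\log\mathbf Z,n)$ is eventually a bounded submartingale, so $S(\infty)>0$. This is Eq. (19), because $\kappa$ now decays at least as a power.

It remains to treat $\nu(\infty)=0$.

*Step 1: survivors are on the diffusive scale.* Let $w(z)=H_-(\log z,1)$, so that $w\asymp z-1$ and $w\le z$. We have $\mathcal Dw'^2\le K(1+w)$ for some $K$. By Eq. (20), $Lw$ is bounded, and at large times it is bounded below by a positive constant.

With $M(t)=1+\int_0^tS\,ds$, Itô's formula gives $\langle w\rangle\asymp M$ and $\langle w^2\rangle\le CtM$ for large $t$. The inequality $\langle w\rangle^2\le S\langle w^2\rangle$ then yields $M\le CtS$. Hence

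$$
\langle\mathbf Z(t)\rangle\le Ct\,S(t),\qquad S(t/2)\le CS(t). \tag{21}
$$

Next let $\sigma=r+K(t-s)$ and $J=\sigma^{-q}e^{-w/\sigma}$ for $t/2\le s\le t$. Then

$$
\frac{(\partial_s+L)J}{J}\le\frac{qK-Lw}{\sigma}+\frac K{\sigma^2}\le0
$$

for a small fixed $q\in(0,1)$ and all $r$ above a fixed constant. So $\langle J\rangle$ is nonincreasing in $s$. Comparing $s=t$ with $s=t/2$ and using Eq. (21),

$$
\mathrm{Prob}\{\mathbf Z(t)\le r,\ \mathbf T>t\}\le C(r/t)^qS(t).
$$

Since $\mathbf Z>1$, this extends to all $r>0$ after enlarging $C$. Together with Eq. (21), it gives

$$
\big\langle e^{q|\log(\mathbf Z/t)|/2}\big\rangle\le CS(t). \tag{22}
$$

*Step 2: differential inequalities.* Put

$$
\omega_\pm(r)=e^{n(r-\tau)\pm[\Psi(r)-\Psi(\tau)]},\qquad k_\pm=\Big(\int_0^\tau\omega_\pm\,dr\Big)^{-1},\qquad k=\frac n{1-e^{-n\tau}} .
$$

Thus $k$ is the value of $k_\pm$ for $\Psi=0$, and $k=\kappa$ at $n=\nu(t)$. The function $k$ increases with $n$ and obeys $k(n)-k(-n)=n$. Hence $0\le\partial_nk\le1$, and $\kappa\le|\nu|+1/\tau\to0$. Because $\Psi$ is bounded, $k_\pm\asymp k$ and

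$$
0\le\partial_nk_\pm=k_\pm^2\int_0^\tau(\tau-r)\,\omega_\pm\,dr\le C\,\partial_nk\le C .
$$

Consider the normalized functions

$$
R_\pm=\frac{H_\pm(\ell,n)}{H_\pm(\tau,n)}=1+k_\pm\int_\tau^\ell\omega_\pm\,dr .
$$

They satisfy $\partial_\tau R_\pm=-k_\pm R_\pm$. With $\Lambda=|\ell-\tau|$ and $k\le1$, they also satisfy

$$
|R_\pm-1|\le Ck\Lambda e^{|n|\Lambda},\qquad|\partial_nR_\pm|\le C(\Lambda+\Lambda^2)e^{|n|\Lambda}.
$$

Now set $n=\nu(t)$ and $N_\pm(t)=\langle R_\pm\rangle$. For large $t$ we have $|\nu|\le q/4$, so Eq. (22) shows that $N_\pm=S\,[1+O(\kappa)]$. By Eq. (20), $\pm LR_\pm\le0$. Itô's formula has no boundary term, because $R_\pm$ vanishes at the wall. Using Eq. (22) again, we obtain

$$
\pm\Big(\frac{d}{dt}\log N_\pm+\frac{k_\pm}{t}\Big)\le C|\dot\nu| . \tag{23}
$$

*Step 3: the two rates agree up to an integrable error.* From the definitions,

$$
|k_\pm-k|\le Ck^2\int_0^\tau e^{n(r-\tau)}[\Psi(r)-\Psi(\tau)]\,dr .
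$$

Monotonicity of $\psi$ gives

$$
\Psi(r)-\Psi(\tau)\le\psi(\tau/2)(\tau-r)+[\Psi(r)-\Psi(\tau/2)]_+ .
$$

The first term contributes $C\psi(\tau/2)\,\partial_nk$. The second vanishes unless $r\le\tau/2$. For such $r$,

$$
\tau^2k^2e^{n(r-\tau)}\le\frac{(n\tau)^2\max(e^{-n\tau},e^{-n\tau/2})}{(1-e^{-n\tau})^2}\le C .
$$

Therefore, uniformly in $n$,

$$
|k_\pm-k|\le C\psi(\tau/2)+\frac C{\tau^2}\int_0^{\tau/2}r\psi(r)\,dr .
$$

By Fubini's theorem, the right-hand side is integrable over $\tau\ge1$.

Integrate the two inequalities (23) between large times, and use $N_\pm\sim S$ and $\int^\infty|\dot\nu|\,dt<\infty$. This shows that $\log S(t)+\int^t\kappa\,ds/s$ satisfies the Cauchy criterion, which proves Eq. (19).

*Step 4: the conditional law.* Since $\kappa\to0$, Eq. (19) shows that $S$ is slowly varying. Let $m_j=\langle(\mathbf Z-1)^j\rangle$. By Eq. (22), $\mathbf Z\to\infty$ in conditional probability, so $\dot m_1=\langle\mathcal D'-\nu-\epsilon\rangle\sim S$.

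For $j\ge2$ and any $\eta>0$, Eq. (5) gives at large times

$$
|L(z-1)^j-j^2(z-1)^{j-1}|\le\eta\,(z-1)^{j-1}+C_\eta .
$$

Karamata's theorem [14] states that $\int_0^ts^{j-1}S\,ds\sim t^jS(t)/j$ for slowly varying $S$ and $j\ge1$. By induction, $\dot m_j\sim j^2m_{j-1}$ and $m_j\sim j!\,t^jS(t)$. The exponential law is determined by its moments $j!$, so Eqs. (1) and (18) follow. ∎

Theorem 3 has the following consequences, for every short-range $V$ and every $a>0$.

*1. The marginal exponent changes.* Let $g=-D+B/\log t$ at large $t$, and put $\beta=B/2D\ne0$. Then $\kappa=\beta/[(1-e^{-\beta})\log t]+O(\log^{-2}t)$, so

$$
S(t)\sim A\,(\log t)^{-\beta/(1-e^{-\beta})}.
$$

In the bare model with $B>0$ the exponent is $\beta$. For $B=D$, an arbitrarily small displacement of the wall changes it from $1/2$ to about $1.27$. Thus near the phase boundary the regularization changes more than the prefactor. Absorption remains certain even for $B<0$.

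*2. The escape threshold is triple-logarithmic.* Let

$$
g=-D-2D\beta\,\frac{\log\log\log t}{\log t}
$$

at large $t$, with $\beta>0$. Then $\kappa\asymp\log\log\tau/[\tau(\log\tau)^\beta]$, where $\tau=\log t$. Escape is possible exactly when $\beta>1$.

*3. Periodic driving averages out at any amplitude.* Let $g$ be constant and $h=B\sin\omega t$. Then $S\sim At^{-\nu}$ for $g>-D$, $S\sim A/\log t$ for $g=-D$, and $S(\infty)>0$ for $g<-D$. This holds even if $g+h$ crosses the phase boundary in every period.

## VII. Concluding remarks and open questions

The Rayleigh law assumed in Ref. [1] is more robust than the survival formula deduced from it. It holds in Theorems 1 and 2 and at the phase boundary in Theorem 3, although $S(t)$ obeys three different laws in these cases. The reason is that $S(t)$ accumulates corrections to the absorption rate over the whole history, and a vanishing correction need not be integrable.

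Several questions remain. The constants $A$ in Theorems 1 and 3 are shown to be finite and positive, but they are not computed. We prove convergence of the conditional distribution and its moments, but not pointwise convergence of the density. For $a=0$ and $V\ne0$, the approach to the phase boundary is not covered. Neither are oscillations across the boundary whose period grows without bound while their amplitude stays fixed.

## Appendix: Proof of Lemma 1

Suppose first that $a>0$. Start the process at time $t_1$ with the tail $e^{-(z-\alpha)/c}$. Its tail at time $t$ is $e^{\alpha/c}\hat u_{z,t}(1/c)$, and it solves Eq. (6). We trap it between a subsolution and a supersolution.

*Comparison functions.* Put $\sigma=c+t-t_1$. For a function $f(z)$ define

$$
\overline f(z)=\int_0^\infty f(z+\sigma r)\,e^{-r}dr .
$$

For a bounded $f\ge0$ and a function $\eta(t)\ge0$, let $\rho=1\pm f$ and

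$$
\Pi_\pm(z,t)=\overline\rho\,\exp\Big[-\frac z\sigma-\int_{t_1}^t\frac{\nu\mp\eta}{\sigma}\,ds\Big].
$$

Since $e^{-z/\sigma}\overline\rho=\int_{z/\sigma}^\infty\rho(\sigma r)e^{-r}dr$, differentiation gives

$$
\partial_z\big(e^{-z/\sigma}\overline\rho\big)=-\frac\rho\sigma\,e^{-z/\sigma},\qquad
\sigma\,\partial_t\big(e^{-z/\sigma}\overline\rho\big)=\Big(\frac{z\rho}\sigma+\overline{z\rho'}\Big)e^{-z/\sigma}.
$$

It follows that $\pm[\partial_t-\mathcal D\partial_z^2-(\nu+\epsilon)\partial_z]\Pi_\pm$ is a positive multiple of

$$
\mathcal Df'+\epsilon f\pm\epsilon+\nu\,(f-\overline f)+\overline{zf'}\pm\frac{(z-\mathcal D)\rho}{\sigma}+\eta\,\overline\rho . \tag{A1}
$$

At the wall, $\Pi_+'\le0$ always, and $\Pi_-'\ge0$ if $f(\alpha)\ge1$. So $\Pi_+$ is a supersolution and $\Pi_-$ is a subsolution, provided that (A1) is nonnegative and $f(\alpha)\ge1$.

*Choice of $f$.* Put $\gamma=\nu_*/8$ and replace $\phi$ by the larger function $\gamma\int_0^1\phi(zr)r^{\gamma-1}dr$. It is still nonincreasing, and it satisfies Eq. (5) by Fubini's theorem. In addition, it obeys $-\gamma\phi\le z\phi'\le0$.

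Outside a compact subset of $(0,\infty)$ we have $|\epsilon|\le\nu_*/4$ for all $t$. Choose a smooth nondecreasing function $E(z)\ge0$, with $E'$ compactly supported in $(0,\infty)$, such that $\mathcal DE'\ge|\epsilon|-\nu_*/4$. Let $f=K\phi\,e^{E}$. For large $K$ we have $f\ge1$ on $[0,\max(1,\alpha)]$ and

$$
\mathcal Df'+(\nu_*+\epsilon)f\ge\tfrac12\nu_*f\ge\phi\ge|\epsilon| . \tag{A2}
$$

Also $f+|zf'|\le C\phi$. Hence $\overline f$ and $|\overline{zf'}|$ are at most $C\phi_1(\sigma)$, where

$$
\phi_1(\sigma)=\int_0^\infty\phi(\sigma r)e^{-r}dr .
$$

This function decreases to zero. By Eq. (5) and Fubini's theorem, $\int_1^\infty\phi_1\,d\sigma/\sigma<\infty$.

For $c\ge c_0$ with $c_0$ large, we have $\overline f\le\frac12$ and $\overline f\le f$ everywhere. To see the second inequality, note that $f$ is nonincreasing beyond the support of $E'$. On the remaining bounded interval $f$ has a positive minimum, while $\overline f\le C\phi_1(c)$. Therefore

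$$
\nu\,(f-\overline f)\ge\nu_*(f-\overline f)-C(\nu_*-\nu)_+ . \tag{A3}
$$

This is why no upper bound on $\nu$ is needed.

*Conclusion.* By Eqs. (A2) and (A3), the expression (A1) is nonnegative for

$$
\eta=C\big[\phi_1(\sigma)+1/\sigma+(\nu_*-\nu)_+\big]
$$

with $C$ large. Since $(\nu_*-\nu)_+$ vanishes after $t_*$,

$$
\int_{t_1}^\infty\frac\eta\sigma\,ds\le C\int_c^\infty\phi_1(\sigma)\frac{d\sigma}\sigma+\frac Cc .
$$

This tends to zero as $c\to\infty$, uniformly in $t_1$.

At time $t_1$, the ratios of $\Pi_\pm$ to the initial tail are $1+O(\phi_1(c)+1/c)$, uniformly in $z$. Multiply $\Pi_\pm$ by constants of this form so that they enclose the initial tail. By the comparison principle for bounded solutions of Eq. (6) [15], they enclose the tail at all later times. Since $\overline\rho=1+O(\phi_1(c))$, this proves Eq. (9).

*Wall at the origin.* If $a=0$, then $\mathcal D=z$ and $|\epsilon|\le C\sqrt z$. When $\liminf g>-D$, the same $E$, $f$ and constants therefore work for every auxiliary wall $\alpha'\in(0,1)$. As $\alpha'\downarrow0$, the survival events increase to the survival event for the wall at the origin. Equation (9) passes to the limit.

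In the bare model with $\nu\ge0$, use again an auxiliary wall $\alpha'$ and any $c>0$. For $\Pi_+$ take $f=\eta=0$. For $\Pi_-$ take $f=(\alpha'/z)^\gamma$ and $\eta=4\gamma$, with any $0<\gamma<1$. Then $\overline f\le f\le1$ and $\overline f\le\Gamma(1-\gamma)(\alpha'/c)^\gamma$. For small $\alpha'$, the expression (A1) is thus at least $-2\gamma+4\gamma\overline\rho\ge0$. Letting $\alpha'\to0$ and then $\gamma\to0$ at fixed $t$ gives Eq. (9) with zero error. ∎
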